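\documentclass[letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Almost Perfect One-Factorizations\\ of Complete Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  \noindent
  Two factors of a 1-factorization form a perfect pair if their union is a Hamilton cycle.
  Kotzig's conjecture asks, for each even $n \ge 4$, for a 1-factorization of $K_n$ in which all pairs are perfect.
  Maciosowski recently found two for $n = 92$, and for general $n$ a theorem of Cheng and Sgueglia leaves $o(n^2)$ imperfect pairs.
  We do not settle a new order, but we reduce the number of imperfect pairs to $O(n^{25/17 + \eps})$ for all even $n$.
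  The exponent is below $3/2$, which the known bounds on prime gaps do not pass even under the Riemann hypothesis.
\end{abstract}

\section{Introduction}\label{sec:intro}

Two perfect matchings of the complete graph $K_n$ form a \emph{perfect pair} if their union is a Hamilton cycle, and an \emph{imperfect pair} otherwise.
For even $n \ge 4$ let $b(n)$ be the smallest number of imperfect pairs of factors in a 1-factorization of $K_n$.
Kotzig's conjecture~\cite{kotzig} says that $b(n) = 0$.
This holds when $n - 1$ is prime~\cite{kotzig}, when $n/2$ is prime~\cite{anderson}, and for the sporadic orders surveyed by Rosa~\cite{rosa}.
Maciosowski~\cite{maciosowski} recently added $n = 92$, with two non-isomorphic examples induced by starters in $\mathbb{Z}_{91}$.

Much less is known for general $n$.
Wagner~\cite{wagner} showed that there is a 1-factorization with $\frac{1}{2}(n - 1)\varphi(n - 1)$ perfect pairs, where $\varphi$ is Euler's function.
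Cheng and Sgueglia~\cite{cheng} found one in which $(1 - o(1))n$ factors are pairwise perfect, so $b(n) = o(n^2)$.
They start from $p$ pairwise perfect matchings, where $p < n$ is a prime, and this leaves at least $n - 1 - p$ factors uncontrolled.
Even if the matchings could be completed to a 1-factorization without loss, the known bounds on prime gaps would give only $b(n) = O(n^{1.525})$ by~\cite{bhp}, or $O(n^{1.52})$ by the preprint~\cite{runbo}, and $O(n^{3/2} \log n)$ under the Riemann hypothesis.

In this paper we prove unconditionally that $b(n) = O(n^{25/17 + \eps})$, where $25/17 = 1.4705\ldots$ (Theorem~\ref{thm:main}).
This falls short of a direct strengthening of~\cite{maciosowski}: we find neither a new order with $b(n) = 0$ nor a third perfect 1-factorization of $K_{92}$.
What we improve is the best bound towards the same conjecture that is valid for all orders, measured by perfect pairs.
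We do not enlarge the pairwise perfect family of~\cite{cheng}.

The construction needs only a small multiple $kp$ of a prime to be close to $n$.
We replace each finite vertex of the patterned 1-factorization of $K_{p + 1}$ by $k$ vertices and each factor by $k$ voltage lifts, in the sense of~\cite{gross}.
The new step is a choice of voltages for which \emph{all} lifts of distinct factors form perfect pairs, however large $p$ is compared with $k$.
As in the starters of Dinitz and Stinson~\cite{dinitz} and of~\cite{maciosowski}, a group of multipliers keeps the number of conditions small; here it is the group of squares modulo $p$.
The remaining $n - kp$ vertices are attached by the matchings of~\cite{cheng}.
To find $k$ and $p$ we follow the method used in~\cite{mawu,liu,lima} for primes of the form $\lfloor x/k \rfloor$, adding two congruence conditions.

\section{Main Result}\label{sec:main}

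\begin{theorem}\label{thm:main}
  For every $\eps > 0$ and every sufficiently large even $n$, the graph $K_n$ has a 1-factorization with at most $n^{25/17 + \eps}$ imperfect pairs.
  Moreover, apart from at most $n^{8/17 + \eps}$ exceptional factors, each of its factors lies in at most $n^{8/17 + \eps}$ imperfect pairs.
\end{theorem}

Sections~\ref{sec:lifts}--\ref{sec:completion} give the construction and Section~\ref{sec:sums} an estimate for exponential sums.
They are combined at the end of Section~\ref{sec:choice}.

\subsection{Lifted Factors}\label{sec:lifts}

Until the end of Section~\ref{sec:completion}, let $p \ge 7$ be a prime with $p \equiv 3 \pmod 4$, and let $k \ge 3$ and $r$ be odd integers with $1 \le r \le k$.
Put
\[
  R = \{0, \pm 1, \ldots, \pm\tfrac{r - 1}{2}\} \subseteq \Z_k,
\]
and let $W = \{w_a \mid a \in R\}$ be a set of $r$ new vertices.
For $u \in \Z_k$ define a perfect matching on $\Z_k \cup W$ by
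\[
  C_u = \bigl\{\{u + a, w_a\} \mid a \in R\bigr\} \cup \bigl\{\{u - a, u + a\} \mid a \in \Z_k \setminus R\bigr\}.
\]
Since $k$ is odd, each edge of $C_u$ determines $u$, so these matchings are edge-disjoint.
The matchings, the next lemma and its proof are taken from~\cite[Section~2]{cheng}, where $k$ is prime.

\begin{lemma}\label{lem:fibre}
  If $u - v$ is a unit of $\Z_k$, then $C_u \cup C_v$ is connected.
\end{lemma}
\begin{proof}
  Let $Y \cup \{w_a \mid a \in R'\}$ be the vertex set of a component, where $Y \subseteq \Z_k$.
  All neighbours of vertices of $W$ lie in $\Z_k$, so $Y \ne \emptyset$.
  Grouping the elements of $Y$ first by the edges of $C_u$ and then by those of $C_v$ gives
  \[
    |Y|u + \sum_{a \in R'} a = \sum_{y \in Y} y = |Y|v + \sum_{a \in R'} a.
  \]
  Hence $k$ divides $|Y|$ and $Y = \Z_k$.
  So there is only one component.
\end{proof}

Let $Q$ be the group of nonzero squares modulo $p$.
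As $p \equiv 3 \pmod 4$, the sets $Q$ and $-Q$ partition $\Z_p \setminus \{0\}$.
A \emph{voltage system} on $\Z_k$ consists of permutations $z$ and $g_t$, $t \in Q$, of $\Z_k$.

We take $(\Z_p \times \Z_k) \cup W$ as the vertex set of $K_{kp + r}$ and call $V_x = \{x\} \times \Z_k$ the \emph{fibre} over $x \in \Z_p$.
Given a voltage system, $c \in \Z_p$ and $i \in \Z_k$, the \emph{lifted factor} $F_{c, i}$ consists of the edges
\[
  \{(c - t, y),\ (c + t, y + g_t(i))\} \quad \text{for } t \in Q,\ y \in \Z_k,
\]
together with the copy of $C_{z(i)}$ on $V_c \cup W$ obtained by writing $(c, y)$ for $y$.

\begin{lemma}\label{lem:disjoint}
  The $kp$ lifted factors are edge-disjoint perfect matchings.
  The factors $F_{c, i}$, $i \in \Z_k$, cover all edges between $V_c$ and $W$ and, for each $t \in Q$, all edges between $V_{c - t}$ and $V_{c + t}$.
\end{lemma}
\begin{proof}
  The pairs $\{c - t, c + t\}$, $t \in Q$, partition $\Z_p \setminus \{c\}$, so $F_{c, i}$ is a perfect matching.
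  Every pair of elements of $\Z_p$ equals $\{c - t, c + t\}$ for exactly one $c \in \Z_p$ and $t \in Q$.
  Since $g_t$ is a permutation, each edge between the corresponding fibres lies in exactly one lifted factor.
  An edge inside $V_c$, or between $V_c$ and $W$, can lie only in the copies of the matchings $C_{z(i)}$ on $V_c \cup W$.
  Since $z$ is a permutation, these are edge-disjoint and cover all edges between $V_c$ and $W$.
\end{proof}

For $u \in \Z_p \setminus \{0\}$ let $\sigma(u) = 1$ if the least positive residue of $u$ is odd, and $\sigma(u) = -1$ otherwise.
Note that $\sigma(-u) = -\sigma(u)$.
For $d \in \Z_p \setminus \{0\}$ define $G_d \colon \Z_k \to \Z_k$ by
\[
  G_d(i) = \sum_{t \in Q} \sigma(t/d)\, g_t(i).
\]
We call the voltage system \emph{admissible} if
\begin{equation}\label{eq:admissible}
  \bigl(z(i) + G_d(i)\bigr) - \bigl(z(j) - G_d(j)\bigr)
\end{equation}
is a unit of $\Z_k$ for all $d \in \Z_p \setminus \{0\}$ and all $i, j \in \Z_k$, including $i = j$.

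\begin{lemma}\label{lem:perfect}
  If the voltage system is admissible and $c \ne c'$, then $F_{c, i} \cup F_{c', j}$ is a Hamilton cycle for all $i, j \in \Z_k$.
\end{lemma}
\begin{proof}
  The union is $2$-regular by Lemma~\ref{lem:disjoint}, so it is enough to show that it is connected.
  Let $d = c' - c$.
  The pairs $\{c - t, c + t\}$ and $\{c' - t, c' + t\}$, $t \in Q$, are the edges of the Hamilton path
  \[
    c,\ c + 2d,\ c - 2d,\ c + 4d,\ c - 4d,\ \ldots,\ c + (p - 1)d,\ c - (p - 1)d = c'
  \]
  on $\Z_p$.
  For odd $m$, its $m$th step goes from $c' - md$ to $c' + md$.
  For even $m$, its $m$th step goes from $c - (p - m)d$ to $c + (p - m)d$, and $p - m$ is odd.
  So if $\sigma(t/d) = 1$ the path goes from $c - t$ to $c + t$ and from $c' - t$ to $c' + t$, and if $\sigma(t/d) = -1$ it traverses both edges in the opposite direction.

  It follows that the edges of $F_{c, i} \cup F_{c', j}$ between different fibres form $k$ disjoint paths covering $\Z_p \times \Z_k$, and that the path starting at $(c, y)$ ends at $(c', y + G_d(i) + G_d(j))$.
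  Contract this path to a single vertex $y$, for each $y \in \Z_k$.
  The remaining edges then form $C_u \cup C_v$ with
  \[
    u = z(i), \qquad v = z(j) - G_d(i) - G_d(j).
  \]
  The difference $u - v$ is the unit~\eqref{eq:admissible}, so the contracted graph is connected by Lemma~\ref{lem:fibre}.
  Hence so is $F_{c, i} \cup F_{c', j}$.
\end{proof}

\begin{example}\label{ex:92}
  For $p = 7$ we have $Q = \{1, 2, 4\}$, and the functions $G_d$ are
  \[
    G_3 = g_1 + g_2 - g_4, \qquad G_6 = g_2 + g_4 - g_1, \qquad G_5 = g_4 + g_1 - g_2
  \]
  and their negatives.
  Appendix~\ref{app:system} lists an admissible system on $\Z_{13}$.
  With $r = 1$ it gives a 1-factorization of $K_{92}$ whose factors fall into $7$ classes of $13$, such that factors from different classes always form a perfect pair.
\end{example}

\subsection{Admissible Systems}\label{sec:admissible}

Admissibility imposes a condition for every $d$, and $p$ will be much larger than $k$.
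We therefore first choose the $g_t$ so that only a few different functions $G_d$ occur, and then choose $z$ to suit them.

\begin{lemma}\label{lem:four}
  If $q \ge 11$ is prime, then there are permutations $g_t$, $t \in Q$, of $\Z_q$ and functions $f_1, \ldots, f_4 \colon \Z_q \to \Z_q$ such that:
  \begin{enumerate}[label = (\alph*)]
    \item every $G_d$ is one of $\pm f_1, \ldots, \pm f_4$;
    \item each $f_l$ is nowhere zero and takes no value more than three times.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $\omega = \sum_{t \in Q} \sigma(t)$.
  For $d \ne 0$ the set $d^{-1}Q$ is $Q$ or $-Q$, so
  \[
    \sum_{t \in Q} \sigma(t/d) = \pm\omega.
  \]
  Choose $\lambda \in \Z_q \setminus \{0\}$ such that neither of $\omega \pm (\lambda - 1)$ lies in $\{0, 1, -1\}$ modulo $q$.
  This excludes at most seven elements of $\Z_q$.
  Let $\tau$ be the permutation of $\Z_q$ that exchanges $0$ and $1$ and fixes everything else.
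  Fix distinct $t_1, t_2 \in Q$, put $g_{t_1}(i) = \lambda i$ and $g_{t_2} = \tau$, and let every other $g_t$ be the identity.
  Then
  \[
    G_d(i) = \pm\omega i + \sigma(t_1/d)(\lambda - 1)i + \sigma(t_2/d)(\tau(i) - i).
  \]
  So (a) holds for the four functions
  \[
    f(i) = \beta i + s(\tau(i) - i), \qquad \beta = \omega \pm (\lambda - 1), \quad s = \pm 1.
  \]
  Here $f(0) = s \ne 0$ and $f(1) = \beta - s \ne 0$, while $f(i) = \beta i$ is nonzero and injective on $\Z_q \setminus \{0, 1\}$.
  This proves (b).
\end{proof}

The next proof uses McDiarmid's inequality~\cite{mcdiarmid}: if a function of $N$ independent bits changes by at most $C$ when one bit changes, then it differs from its mean by $s$ or more with probability at most $2\exp(-2s^2/(NC^2))$.

\begin{lemma}\label{lem:separate}
  There is an absolute constant $q_0 \ge 11$ with the following property.
  If $q \ge q_0$ is prime and $f_1, \ldots, f_4$ satisfy Lemma~\ref{lem:four}~(b), then there is a permutation $z$ of $\Z_q$ such that
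  \[
    z(i) + f_l(i) \ne z(j) - f_l(j) \quad \text{for all } i, j \in \Z_q \text{ and } 1 \le l \le 4.
  \]
\end{lemma}
\begin{proof}
  Choose subsets $A_1, \ldots, A_4$ of $\Z_q$ independently and uniformly at random, so that they are determined by $4q$ independent fair bits.
  Form a bipartite graph on two copies of $\Z_q$, joining $i$ on the left to $y$ on the right if
  \[
    y + f_l(i) \in A_l \quad \text{and} \quad y - f_l(i) \notin A_l \quad \text{for } 1 \le l \le 4.
  \]
  A perfect matching of this graph is a permutation $z$ as required.
  We find one by the standard argument with degrees and common neighbours.

  As $q$ is odd and $f_l(i) \ne 0$, each edge depends on eight distinct bits and has probability $\rho = 2^{-8}$.
  So every vertex has expected degree $\rho q$.
  Call two left vertices $i, i'$ \emph{related} if $f_l(i) = \pm f_l(i')$ for some $l$.
  Each $i$ is related to at most $24$ vertices, itself included.
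  If $i$ and $i'$ are unrelated, then the edges $iy$ and $i'y$ depend on disjoint sets of bits, so the expected number of common neighbours of $i$ and $i'$ is $\rho^2 q$.

  Changing one bit changes a left degree by at most $2$, a right degree by at most $6$, and the number of common neighbours of two left vertices by at most $4$.
  Each of these at most $q^2 + 2q$ quantities is therefore within $q^{2/3}$ of its mean, except with probability at most $2\exp(-q^{1/3}/72)$.
  For large $q$ we can fix the sets $A_l$ so that all of them are.
  In particular, every degree is at least $\rho q/2$.

  Suppose that there is no perfect matching.
  By Hall's theorem there are a set $I$ on the left and a set $Y$ on the right with no edges between them and $|I| + |Y| > q$.
  Both are nonempty, and a vertex of $Y$ has all its neighbours outside $I$, so $|Y| > q - |I| \ge \rho q/2$.
  Similarly $|I| > \rho q/2$.
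  Let $\nu(y)$ be the number of neighbours of $y$ in $I$.
  Then
  \[
    \sum_{y \in \Z_q} \nu(y) \ge |I|(\rho q - q^{2/3}), \qquad
    \sum_{y \in \Z_q} \nu(y)^2 \le |I|^2(\rho^2 q + q^{2/3}) + 24q^2.
  \]
  Since $\nu$ vanishes on $Y$, we obtain
  \[
    \frac{\rho^5 q^3}{8} \le |Y|\rho^2|I|^2 \le \sum_{y \in \Z_q} \bigl(\nu(y) - \rho|I|\bigr)^2 \le 3q^{8/3} + 24q^2,
  \]
  which is false for large $q$.
\end{proof}

It is essential in what follows that $q_0$ does not depend on $p$.

\begin{lemma}\label{lem:exists}
  If every prime divisor of $k$ is at least $q_0$, then there is an admissible voltage system on $\Z_k$.
\end{lemma}
\begin{proof}
  Replacing $f_l$ by $-f_l$ in the conclusion of Lemma~\ref{lem:separate} only exchanges the roles of $i$ and $j$.
  So Lemmas~\ref{lem:four} and~\ref{lem:separate} give an admissible system on $\Z_q$ for each prime $q$ dividing $k$.

  Let $k_0$ be the product of these primes.
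  By the Chinese remainder theorem the systems combine, coordinate by coordinate, into a system on $\Z_{k_0}$.
  Each permutation of $\Z_{k_0}$ is induced by a permutation of $\Z_k$, because the residue classes modulo $k_0$ in $\Z_k$ all have the same size.
  We thus get a system on $\Z_k$ that reduces modulo each $q$ to the system chosen on $\Z_q$.
  Then~\eqref{eq:admissible} is nonzero modulo every prime divisor of $k$, so it is a unit.
\end{proof}

\subsection{Completion}\label{sec:completion}

When $r > 1$ the lifted factors cannot all be kept, since the edges that they miss include a component on the odd set $W$.
It is enough to give up those with $c = 0$.

\begin{lemma}\label{lem:completion}
  The $k(p - 1)$ lifted factors $F_{c, i}$ with $c \ne 0$ can be completed to a 1-factorization of $K_{kp + r}$ by $k + r - 1$ further factors.
\end{lemma}
\begin{proof}
  The edges on $\Z_k$ that lie in no $C_u$ form the $(r - 1)$-regular graph $\Gamma$ in which $y$ is adjacent to $y + 2a$ for $a \in R \setminus \{0\}$.
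  By Lemma~\ref{lem:disjoint}, the uncovered edges of $K_{kp + r}$ form the following vertex-disjoint graphs:
  \begin{enumerate}[label = (\alph*)]
    \item the complete graph on $V_0 \cup W$;
    \item for each $t \in Q$, the complete bipartite graph between $V_t$ and $V_{-t}$, together with a copy of $\Gamma$ on each of these two fibres.
  \end{enumerate}
  It suffices to split each of them into $k + r - 1$ perfect matchings.
  This is possible in (a) because $k + r$ is even.

  In (b), Vizing's theorem~\cite{vizing} gives a proper edge-colouring of $\Gamma$ with $r$ colours, which we use on both copies.
  Each $y \in \Z_k$ misses exactly one colour, and we give that colour to the edge $\{(t, y), (-t, y)\}$.
  The $r$ colour classes are now perfect matchings of $V_t \cup V_{-t}$.
  The other edges form the $k - 1$ perfect matchings $\{\{(t, y), (-t, y + a)\} \mid y \in \Z_k\}$ with $a \ne 0$.
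\end{proof}

\subsection{Exponential Sums}\label{sec:sums}

It remains to write $n = kp + r$ with $k$ small.
We use the notation $e(\alpha) = e^{2\pi i\alpha}$, write $m \sim M$ for $M < m \le 2M$, and denote the von Mangoldt and M\"obius functions by $\Lambda$ and $\mu$.
We need the following two estimates; the second is a special case of a theorem of Robert and Sargos.

\begin{lemma}[{van der Corput, see~\cite[Theorem~2.2]{graham}}]\label{lem:corput}
  If $f$ is a real function with two continuous derivatives on an interval $I$ of length at most $N$, where $N \ge 1$, and $0 < \lambda \le |f''| \le C\lambda$ on $I$, then
  \[
    \sum_{l \in I} e(f(l)) \ll_C N\lambda^{1/2} + \lambda^{-1/2}.
  \]
\end{lemma}

\begin{lemma}[{\cite[Theorem~1]{robert}}]\label{lem:robert}
  If $H, M, N$ are positive integers, $X > 1$, $\delta > 0$ and $|a(h, m)|, |b(l)| \le 1$, then
  \begin{multline*}
    \sum_{h \sim H} \sum_{m \sim M} \sum_{l \sim N} a(h, m)\, b(l)\, e\Bigl(X\frac{hMN}{Hml}\Bigr) \\
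    \ll_\delta (HMN)^{1 + \delta}
    \Bigl( \Bigl(\frac{X}{HMN^2}\Bigr)^{1/4} + \frac{1}{(HM)^{1/4}} + \frac{1}{N^{1/2}} + \frac{1}{X^{1/2}} \Bigr).
  \end{multline*}
\end{lemma}

Fix a smooth function $\psi \ge 0$ with support in $(1, 2)$ and integral $1$.

\begin{lemma}\label{lem:primesum}
  If $0 < \eta < \frac{1}{9}$, $D \ge 2$, $H = D^{1/9 - \eta}$, $D^{17/9} \le y \le D^2$ and $\chi$ is a Dirichlet character modulo $4$, then
  \[
    \sum_{1 \le h \le H} \Bigl| \sum_{v \ge 1} \Lambda(v)\chi(v)\psi\Bigl(\frac{v}{D}\Bigr) e\Bigl(\frac{hy}{v}\Bigr) \Bigr| \ll_\eta D^{1 - \eta/2}.
  \]
\end{lemma}
\begin{proof}
  We may assume that $D$ is large.
  Let $U = D^{1/3}$.
  On the integers greater than $U$, Vaughan's identity~\cite[Section~13.4]{iwaniec} states that
  \[
    \Lambda = \mu_{\le U} * \log {} - \mu_{\le U} * \Lambda_{\le U} * 1 + \mu_{> U} * \Lambda_{> U} * 1,
  \]
  where $*$ is Dirichlet convolution and the subscripts restrict the supports.
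  The function $\mu_{\le U} * \Lambda_{\le U}$ is supported on $[1, U^2]$, and we split this range at $U$.
  Note that $m \le U^2$ and $ml > D$ imply $l > U$.
  Since $\chi$ is completely multiplicative, it is enough to bound four sums of the form
  \[
    S = \sum_{1 \le h \le H} \Bigl| \sum_{m, l} a_m b_l\, \psi\Bigl(\frac{ml}{D}\Bigr) e\Bigl(\frac{hy}{ml}\Bigr) \Bigr|,
    \qquad |a_m|, |b_l| \le D^{o(1)},
  \]
  each of one of the following two kinds.
  \begin{enumerate}[label = (\alph*)]
    \item
          \emph{The sum is over $m \le U$, and $b_l = \chi(l)$ or $b_l = \chi(l)\log l$.}
          Fix $h$, $m$ and the class of $l$ modulo $4$.
          Partial summation removes $\psi$ and the logarithm at the cost of a factor $O(\log D)$.
          For $l \sim D/m$ the second derivative of $hy/(ml)$ has order $hym^2/D^3$.
          By Lemma~\ref{lem:corput} the sum over any subinterval is
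          \[
            \ll \Bigl(\frac{hy}{D}\Bigr)^{1/2} + \frac{D}{m}\Bigl(\frac{hy}{D}\Bigr)^{-1/2}
            \le (HD)^{1/2} + \frac{D^{5/9}}{m}.
          \]
          Summing over $h$ and $m$ gives
          \[
            S \le D^{o(1)}\bigl(H^{3/2}D^{5/6} + HD^{5/9}\bigr) \le D^{1 - 3\eta/2 + o(1)}.
          \]
    \item
          \emph{The sum is over $m, l > U$.}
          Replace the absolute values by coefficients of modulus $1$ depending on $h$, and put $h' = 2h$, with coefficient $0$ for odd $h'$.
          Split the sum into $O(\log^3 D)$ blocks $h' \sim H'$, $m \sim M$, $l \sim N$, where $H'$, $M$, $N$ are powers of two, $1 \le H' < 2H$ and $MN \asymp D$.
          By symmetry we may assume that $M \le N$, so $M \gg D^{1/3}$ and $N \gg D^{1/2}$.

          By Mellin inversion, $\psi(ml/D)$ is the integral of $(ml/D)^{it}$ against a fixed integrable function of $t \in \mathbb{R}$.
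          The factors $m^{it}$ and $l^{it}$ can be absorbed in the coefficients, so Lemma~\ref{lem:robert} applies to each block with $X = H'y/(2MN)$.
          We have
          \[
            X \gg D^{8/9}, \qquad \frac{X}{H'MN^2} \ll \frac{y}{D^2N} \ll D^{-1/2}.
          \]
          Therefore
          \begin{align*}
            S & \le D^{1 + o(1)}\bigl(HD^{-1/8} + H^{3/4}D^{-1/12} + HD^{-1/4} + HD^{-4/9}\bigr) \\
              & \le D^{1 - 3\eta/4 + o(1)}.
          \end{align*}
  \end{enumerate}
  In both cases $S \ll_\eta D^{1 - \eta/2}$.
\end{proof}

\subsection{The Choice of \texorpdfstring{$k$ and $p$}{k and p}}\label{sec:choice}

\begin{lemma}\label{lem:choice}
  If $L$ is a positive integer and $\frac{8}{17} < \theta < \frac{1}{2}$, then for every sufficiently large $x$ there are a prime $p \equiv 3 \pmod 4$ and an integer $k \equiv 1 \pmod L$ such that
  \[
    \tfrac{1}{4}x^\theta < k \le x^\theta \quad \text{and} \quad 0 \le x - kp < k.
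  \]
\end{lemma}
\begin{proof}
  Put $D = x^{1 - \theta}$ and $\Delta = x/(8D^2)$, so that $\Delta = o(1)$.
  It suffices to find $p \sim D$ and $k$ in the required residue classes with
  \begin{equation}\label{eq:close}
    0 < \frac{x}{p} - k < \Delta.
  \end{equation}
  Indeed, then $k \le x/D = x^\theta$ and
  \[
    0 < x - kp < 2D\Delta = \tfrac{1}{4}x^\theta < \tfrac{1}{2}x^\theta - \Delta < k.
  \]

  Let $J = 2L/\Delta$.
  Then $J = 16LD^\kappa$, where $\kappa = 2 - \frac{1}{1 - \theta}$ satisfies $0 < \kappa < \frac{1}{9}$.
  Put $\eta = \frac{1}{2}(\frac{1}{9} - \kappa)$ and $H = D^{1/9 - \eta}$, so that $H/J \gg D^\eta$.
  Fix a smooth function $\phi \ge 0$ with support in $(-1, 1)$ and integral $1$.
  By Poisson summation,
  \[
    \Phi(\alpha) := J\sum_{m \in \Z} \phi\bigl(J(\alpha - m)\bigr) = \sum_{h \in \Z} \widehat{\phi}(h/J)\, e(h\alpha).
  \]
  Here $\widehat{\phi}(0) = 1$ and $|\widehat{\phi}| \le 1$.
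  Since $\widehat{\phi}$ decays faster than any power, the terms with $|h| > H$ contribute $o(1)$, uniformly in $\alpha$.

  Now consider
  \[
    T = \sum_{v \equiv 3 \ (\mathrm{mod}\ 4)} \Lambda(v)\, \psi\Bigl(\frac{v}{D}\Bigr)\, \Phi\Bigl(\frac{x/v - 1 - \Delta/2}{L}\Bigr).
  \]
  By the prime number theorem for arithmetic progressions, the term $h = 0$ contributes $(\frac{1}{2} + o(1))D$ to $T$, and the terms with $|h| > H$ contribute $o(D)$.
  The indicator function of $v \equiv 3 \pmod 4$ is half the difference of the two characters modulo $4$, and $y = x/L$ satisfies $D^{17/9} \le y \le D^2$ for large $x$.
  So by Lemma~\ref{lem:primesum} the terms with $1 \le |h| \le H$ contribute $O(D^{1 - \eta/2})$.
  Thus $T = (\frac{1}{2} + o(1))D$.

  Since $\Phi \ll J$, the proper prime powers contribute $O(JD^{1/2}\log^2 D) = o(D)$ to $T$.
  Hence some prime $p \sim D$ with $p \equiv 3 \pmod 4$ gives a nonzero term.
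  For this prime there is an integer $m$ with $|x/p - 1 - \Delta/2 - Lm| < L/J = \Delta/2$, and $k = 1 + Lm$ satisfies~\eqref{eq:close}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Choose $\theta$ with $\frac{8}{17} < \theta < \min\{\frac{1}{2}, \frac{8}{17} + \eps\}$, and let $L$ be the product of the primes less than $q_0$.
  Apply Lemma~\ref{lem:choice} with $x = n - 1$ and put $r = n - kp$, so that $1 \le r \le k \le n^\theta$.
  For large $n$ we have $k \ge 3$ and $p \ge 7$.
  Since $k \equiv 1 \pmod L$, every prime divisor of $k$ is at least $q_0$.
  In particular $k$ is odd, and as $n$ is even, so is $r$.

  By Lemma~\ref{lem:exists} there is an admissible voltage system on $\Z_k$.
  By Lemma~\ref{lem:completion}, its lifted factors $F_{c, i}$ with $c \ne 0$ extend to a 1-factorization of $K_n$ by $k + r - 1 < 2k$ further factors, which we declare exceptional.
  By Lemma~\ref{lem:perfect}, the factor $F_{c, i}$ can form an imperfect pair only with an exceptional factor or with one of the $k - 1$ factors $F_{c, j}$, $j \ne i$.
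  So it lies in fewer than $3k$ imperfect pairs, and the total number of imperfect pairs is at most
  \[
    (p - 1)\binom{k}{2} + 2kn \le 3kn.
  \]
  For large $n$ we have $3k \le 3n^\theta \le n^{8/17 + \eps}$, and both assertions follow.
\end{proof}

\section{Future Work}\label{sec:future}

Lifting cannot by itself give a perfect 1-factorization, because $V_c \cup W$ is a union of cycles of $F_{c, i} \cup F_{c, j}$.
When $r = 1$ the lifted factors already form a 1-factorization, and for an admissible system these are its only imperfect pairs.
A modification that joined their cycles and preserved Lemma~\ref{lem:perfect} would settle Kotzig's conjecture for a new infinite family of orders $kp + 1$.
We have not found one, and our results say nothing about the orders $64$, $66$, $70$, $76$, $78$, $88$, $96$ and $100$ left open in~\cite{maciosowski}.

The exponent $8/17$ comes only from Lemma~\ref{lem:choice}.
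If the conclusion of that lemma holds for a smaller $\theta > 0$, then the same proof gives $b(n) = O(n^{1 + \theta})$.
Finally, our value of $q_0$ is very large, while Example~\ref{ex:92} shows that small admissible systems exist.
It would be useful to know which $k$ have an admissible system for every prime $p \ge 7$ with $p \equiv 3 \pmod 4$.

\appendix

\section{A Voltage System for \texorpdfstring{$K_{92}$}{K92}}\label{app:system}

The system of Example~\ref{ex:92} has $p = 7$, $k = 13$, $z(i) = i$ and the permutations $g_t$ below.
It is not used in the proof of Theorem~\ref{thm:main}.
\[
  \begin{array}{l*{13}{r}}
    \toprule
    i          & 0  & 1  & 2 & 3  & 4  & 5  & 6  & 7  & 8 & 9  & 10 & 11 & 12 \\
    \midrule
    g_1(i)     & 10 & 5  & 7 & 4  & 8  & 6  & 2  & 9  & 1 & 11 & 12 & 3  & 0  \\
    g_2(i)     & 12 & 10 & 5 & 8  & 0  & 11 & 2  & 9  & 1 & 6  & 7  & 3  & 4  \\
    g_4(i)     & 4  & 7  & 5 & 2  & 10 & 6  & 8  & 9  & 1 & 12 & 0  & 3  & 11 \\
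    \midrule
    G_3(i)     & 5  & 8  & 7 & 10 & 11 & 11 & 9  & 9  & 1 & 5  & 6  & 3  & 6  \\
    i + G_3(i) & 5  & 9  & 9 & 0  & 2  & 3  & 2  & 3  & 9 & 1  & 3  & 1  & 5  \\
    i - G_3(i) & 8  & 6  & 8 & 6  & 6  & 7  & 10 & 11 & 7 & 4  & 4  & 8  & 6  \\
    \bottomrule
  \end{array}
\]
The last two rows have no entry in common, so~\eqref{eq:admissible} is a unit for $d = \pm 3$.
Replacing a function $f(i)$ by $9f(3i)$ fixes $z$ and permutes $g_1, g_2, g_4$ cyclically.
It therefore permutes $G_3, G_6, G_5$ cyclically and multiplies the sets of entries in the last two rows by $9$, which gives the remaining values of $d$.

\end{document}
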